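\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\cm}{{\cal M}}
\newcommand{\ch}{{\cal H}}
\newcommand{\pn}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{A short proof of Ogata's generalization of\\
the inequality of Audenaert et al.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Ogata's von Neumann algebra version of the
inequality of Audenaert et al., including its equality condition.
The key step is to take the range projection of a $2\times2$ idempotent.
\end{abstract}

\section{Introduction}
The achievability of the quantum Chernoff bound rests on the inequality
\[
2\Tr A^sB^{1-s}\ge \Tr(A+B-|A-B|),\qquad 0\le s\le 1,
\]
which Audenaert et al.\ \cite{fc} proved for positive matrices $A,B$.
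Ozawa deduced it from the operator monotonicity of $t^s$
(see \cite[Proposition 1.1]{jops}). Ogata \cite{ogata} carried his argument
over to arbitrary von Neumann algebras and described the case of equality.
The purpose of this note is to give a shorter and more elementary proof of
Ogata's theorem.

Throughout, $\cm$ is a von Neumann algebra in standard form on $\ch$, and
$\cm_{*+}$ is its cone of positive normal functionals. For $\pn\in\cm_{*+}$,
we write $\xi_\pn$ for the representing vector in the natural cone and $p_\pn$
for the support projection. The notation $\pn\perp\eta$ means $p_\pn p_\eta=0$,
or equivalently $\pn(p_\eta)=0$. The Jordan decomposition of $\eta-\pn$ has
mutually orthogonal parts $(\eta-\pn)_\pm\in\cm_{*+}$, whose sum is
$|\eta-\pn|$. The definition of the relative modular operator
$\Delta_{\eta,\pn}$ is recalled in the Appendix.

\begin{prop}\label{main}
For all $\pn,\eta\in\cm_{*+}$ and $0\le s\le1$,
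\begin{align}\label{mi}
\eta(1)-(\eta-\pn)_+(1)\le\big\|\Delta_{\eta,\pn}^{s/2}\xi_\pn\big\|^2 .
\end{align}
For $0<s<1$, equality holds if and only if there is $\psi\in\cm_{*+}$ with
\begin{align}\label{dec}
\eta=(\eta-\pn)_++\psi,\qquad \pn=(\eta-\pn)_-+\psi,\qquad
\psi\perp|\eta-\pn| .
\end{align}
For $s=0$ it holds if and only if $(\eta-\pn)_-\perp\eta$, and for $s=1$ if and
only if $(\eta-\pn)_+\perp\pn$.
\end{prop}

\begin{cor}\label{fcc}
For all $\pn,\eta\in\cm_{*+}$ and $0\le s\le1$,
\[
2\big\|\Delta_{\eta,\pn}^{s/2}\xi_\pn\big\|^2\ge\pn(1)+\eta(1)-|\pn-\eta|(1),
\]
with the same cases of equality as in Proposition \ref{main}.
\end{cor}

The arXiv version of \cite{ogata} states the criterion (\ref{dec}) for all
$0\le s\le1$. At the endpoints it is sufficient but not necessary: take
$\eta=2\pn\ne0$ for $s=0$, and $\pn=2\eta\neq0$ for $s=1$. This is why the
endpoints are listed separately above.

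The known proofs of (\ref{mi}) follow two routes. The first is Ozawa's.
In \cite{ogata} it is implemented by analytic continuation of Connes cocycles
and approximation by faithful functionals, in \cite{jops} through the
Araki--Masuda $L^p$-spaces, and in \cite[Lemma A.1]{longo} through the Haagerup
$L^p$-spaces. The last computation is brief, but it presupposes the construction
of those spaces, their H\"older inequality, and the monotonicity of powers of
unbounded operators.

The second route, which we follow, passes through the harmonic mean.
Cheng and Liu \cite{cl} proved the first inequality of (\ref{hm}) below for trace
class operators, and observed that the scalar inequality of the means then gives
the Chernoff bound. The work closest to ours is that of Fr\"ob \cite{frob}.
He proved the estimate (\ref{key}) below in any von Neumann algebra, and combined
it with Kosaki's variational formula \cite[Lemma 1.1]{kosaki} and L\"owner's
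integral representation to treat all positive operator monotone functions.
The estimate (\ref{key}) takes up most of his proof. He reduces to the case of a
faithful functional dominating $\pn$ and $\eta$, forms Radon--Nikodym derivatives
in the commutant, and bounds two auxiliary vectors built from them.
He does not treat the case of equality.

Our contribution is to replace that argument by Lemma \ref{test}, an operator
inequality in which no functional appears, and to read off the equality condition
from the same proof. The passage from (\ref{key}) to (\ref{mi}) is Kosaki's
argument followed by the observation of Cheng and Liu, and we write it out in full.
Beyond the definition and the support of $\Delta_{\eta,\pn}$, we use only the Jordan
decomposition, the spectral theorem and the scalar arithmetic--geometric mean
inequality. Operator monotonicity, integral representations, $L^p$-spaces and
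reduction to the faithful case are not needed.

\section{Proof of Proposition \ref{main}}
The following lemma turns an arbitrary element of $\cm$ into a test.
Placing an operator in the corner of an idempotent is a familiar device in
operator theory, but we do not know of an earlier use of it for this problem.

\begin{lem}\label{test}
For every $x\in\cm$ and $0<s<1$ there is $T\in\cm$ with
\[
0\le T\le\frac{xx^*}{s},\qquad 0\le 1-T\le\frac{(1-x)^*(1-x)}{1-s}.
\]
\end{lem}
{\it Proof.}
Put $y=1-x$ and $c=\sqrt{(1-s)/s}$. Since $x+y=1$, the matrix
\[
E=\begin{pmatrix}x&cx\\ c^{-1}y&y\end{pmatrix}\in M_2(\cm)
\]
satisfies $E^2=E$. Let $P\in M_2(\cm)$ be the orthogonal projection onto its range.
Then $EP=P$ and $(1-P)(1-E)=1-P$, so
\begin{align*}
P&=EPE^*\le EE^*,\\
1-P&=(1-E)^*(1-P)(1-E)\le(1-E)^*(1-E).
\end{align*}
The upper left entries of the right-hand sides are $(1+c^2)xx^*=xx^*/s$ and
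$(1+c^{-2})y^*y=y^*y/(1-s)$. Take for $T$ the upper left entry of $P$.
$\square$

\bigskip\noindent
{\it Proof of Proposition \ref{main}.}
Write $\Delta=\Delta_{\eta,\pn}$, $\xi=\xi_\pn$, and
\[
\alpha=(\eta-\pn)_+,\qquad \beta=(\eta-\pn)_-,\qquad \psi=\eta-\alpha=\pn-\beta .
\]
The functional $\psi$ is hermitian but need not be positive. If $\mu$ is the
spectral measure of $\Delta$ in the vector $\xi$, the two sides of (\ref{mi}) are
$\psi(1)$ and $Q_s:=\int_{(0,\infty)}t^s\,d\mu(t)$.
For $T\in\cm$ with $0\le T\le1$ we have
\begin{align}\label{np}
\eta(T)+\pn(1-T)=\psi(1)+\alpha(T)+\beta(1-T)\ge\psi(1).
\end{align}

\medskip\noindent
{\it The inequality for $0<s<1$.}
By (\ref{np}) and Lemma \ref{test},
\begin{align}\label{key}
\psi(1)\le\frac{\eta(xx^*)}{s}+\frac{\pn\big((1-x)^*(1-x)\big)}{1-s},
\qquad x\in\cm .
\end{align}
Let $v=x\xi+\zeta$ with $x\in\cm$ and $\zeta\perp\cm\xi$. Replacing $x$ by
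$xp_\pn$ does not change $v$, so we may assume $x=xp_\pn$. Then
$\|\Delta^{1/2}v\|^2=\eta(xx^*)$ by (\ref{def}), and
$\|\xi-v\|^2\ge\|(1-x)\xi\|^2$. Hence
\[
\psi(1)\le\frac{\|\Delta^{1/2}v\|^2}{s}+\frac{\|\xi-v\|^2}{1-s}.
\]
These vectors form a core for $\Delta^{1/2}$, so the bound holds for every $v$ in
the domain of $\Delta^{1/2}$. Choosing $v=s\big(s+(1-s)\Delta\big)^{-1}\xi$, we get
\begin{align}\label{hm}
\psi(1)\le\int_{(0,\infty)}\frac{st+(1-s)t^2}{(s+(1-s)t)^2}\,d\mu(t)
=\int_{(0,\infty)}\frac{t\,d\mu(t)}{s+(1-s)t}\le Q_s,
\end{align}
because $s+(1-s)t\ge t^{1-s}$. This is (\ref{mi}).

\medskip\noindent
{\it The endpoints.}
By (\ref{ends}), $Q_0=\pn(p_\eta)$ and $Q_1=\eta(p_\pn)$. So (\ref{np}) with
$T=1-p_\eta$ and with $T=p_\pn$ reads
\begin{align*}
Q_0&=\psi(1)+\alpha(1-p_\eta)+\beta(p_\eta),\\
Q_1&=\psi(1)+\alpha(p_\pn)+\beta(1-p_\pn).
\end{align*}
This proves (\ref{mi}) for $s=0,1$, and shows that equality at $s=0$ forces
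$\beta\perp\eta$. Conversely, let $\beta\perp\eta$. As $\alpha\le\eta+\beta$,
the functional $\alpha$ vanishes on the projection $1-p_\eta-p_\beta$. It also
vanishes on $p_\beta$, so $\alpha(1-p_\eta)=0$ and $Q_0=\psi(1)$.
Exchanging $(\eta,\alpha)$ with $(\pn,\beta)$ shows that $Q_1=\psi(1)$ if and only
if $\alpha\perp\pn$.

\medskip\noindent
{\it Equality for $0<s<1$.}
Suppose $Q_s=\psi(1)$. Since $s+(1-s)t>t^{1-s}$ for $t\ne1$, (\ref{hm}) shows that
$\mu$ is carried by $\{0,1\}$. Thus $Q_0=Q_1=Q_s=\psi(1)$, and so $\beta\perp\eta$
and $\alpha\perp\pn$. It follows that $\psi=\pn-\beta$ vanishes on
$p_\alpha\cm+\cm p_\alpha$, and that $\psi=\eta-\alpha$ vanishes on
$p_\beta\cm+\cm p_\beta$. With $r=1-p_\alpha-p_\beta$ we obtain
\[
\psi(x)=\psi(rxr)=\pn(rxr),\qquad x\in\cm .
\]
So $\psi$ is positive and orthogonal to $\alpha+\beta$, which is (\ref{dec}).

Conversely, (\ref{dec}) gives $\beta\perp\eta$ and $\alpha\perp\pn$, hence
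$Q_0=Q_1=\psi(1)$. From $t^s\le(1-s)+st$ we get
$Q_s\le(1-s)Q_0+sQ_1=\psi(1)$, so (\ref{mi}) is an equality.
$\square$

\bigskip\noindent
{\it Proof of Corollary \ref{fcc}.}
In the notation above, $\pn+\eta-|\pn-\eta|=2\psi$. The assertion is therefore
(\ref{mi}) multiplied by two.
$\square$

\appendix
\section{Appendix}
We recall the definition of the relative modular operator; see
\cite[Appendix C]{aramas}. Let $J$ be the modular conjugation and let
$\pn,\eta\in\cm_{*+}$, not necessarily faithful. The projection onto the closure
of $\cm\xi_\pn$ is $Jp_\pn J$. On the dense subspace
${\cal D}=\cm\xi_\pn+(\cm\xi_\pn)^\perp$, the formula
\[
S(x\xi_\pn+\zeta)=p_\pn x^*\xi_\eta,\qquad x\in\cm,\quad\zeta\perp\cm\xi_\pn,
\]
defines a closable antilinear operator, and $\Delta_{\eta,\pn}:=S^*\overline S$.
Thus ${\cal D}$ is a core for $\Delta_{\eta,\pn}^{1/2}$, and
\begin{align}\label{def}
\big\|\Delta_{\eta,\pn}^{1/2}(x\xi_\pn+\zeta)\big\|^2=\eta(xp_\pn x^*).
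\end{align}
The support projection of $\Delta_{\eta,\pn}$ is $p_\eta Jp_\pn J$.
As in \cite{ogata}, powers are taken on the support, so that $\Delta_{\eta,\pn}^0$
is this projection. In particular,
\begin{align}\label{ends}
\big\|\Delta_{\eta,\pn}^{0}\xi_\pn\big\|^2=\pn(p_\eta),\qquad
\big\|\Delta_{\eta,\pn}^{1/2}\xi_\pn\big\|^2=\eta(p_\pn).
\end{align}

\end{document}
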